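\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\uint}{{[0,1]}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lex}{\mathbb{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\XC}{\mathrm{XC}}
\newcommand{\TFP}{\mathrm{TFP}}
\newcommand{\BFT}{\mathrm{BFT}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\Rest}{\mathrm{Rest}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
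\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Tarski's theorem, convex choice and computable fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computational content of Tarski's fixed point theorem for continuous monotone self-maps of $\uint^n$. Our main result is that $n(n+1)$ consecutive applications of the intermediate value theorem suffice to find a fixed point. Thus, in contrast to Brouwer's theorem, every computable monotone map has a computable fixed point, in every finite dimension. We then show three further things. First, the Weihrauch degree of Tarski's theorem increases strictly with the dimension. Second, from dimension four onwards it is reducible neither to convex choice in any dimension nor to sorting over any finite alphabet, and yet it never solves two consecutive instances of the intermediate value theorem. Third, from dimension four onwards, prescribing directions of monotonicity for the coordinates of a map guarantees computable fixed points only if the prescription is Tarski's up to reflections. Every other prescription leaves a problem equivalent to weak K\H{o}nig's lemma.
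\end{abstract}

\section{Introduction}
A computable self-map of the unit interval has a computable fixed point. Orevkov \cite{orevkov} and Baigger \cite{baigger} showed that this fails for the unit square. Brattka, Le Roux, Miller and Pauly \cite{blmp} proved that Brouwer's theorem is Weihrauch equivalent to weak K\H{o}nig's lemma in every dimension $n\geq 2$. This raises two questions: which fixed point theorems retain computable solutions in higher dimensions, and which of them are sensitive to the dimension?

Convexity provides one answer to both. Neumann \cite{neumann} proved that finding fixed points of non-expansive maps of the Euclidean cube is equivalent to convex choice $\XC_n$, and that computable instances have computable solutions. Le Roux and Pauly \cite{lerouxpauly} showed that the $\XC_n$ form a strict hierarchy. Kihara and Pauly \cite{kiharapauly}, whose article is our starting point, explained this hierarchy by matching it with the problems $\Sort_{n+1}$ of sorting infinite sequences over $n+1$ letters.

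We show that order provides a second answer, of a different nature. By Tarski's theorem \cite{tarski}, every monotone self-map of $\uint^n$ has a fixed point. This is the standard source of equilibria in games with strategic complementarities \cite{topkis}. Let $\TFP_n$ be the problem of finding such a fixed point for a continuous map. Our main result, Theorem \ref{theo:main}, reduces $\TFP_n$ to finitely many consecutive uses of one-dimensional convex choice. It has the following consequence.
\begin{quote}
\emph{For every $n$, every computable monotone map $f:\uint^n\to\uint^n$ has a computable fixed point.}
\end{quote}

To our knowledge this was not previously known for $n\geq 2$, and the familiar arguments do not give it. The set of fixed points need not be convex or connected. The least and the greatest fixed point can both be non-computable, already for $n=1$. Nested binary search \cite{dangqiye} needs a fixed point of a new slice at each step, and so makes infinitely many non-uniform choices. The algorithms for finite grids (see \cite{epry,cly,quasifpt}) yield points that are moved only a little, but such points can be far from all fixed points.

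Our proof instead builds two closed sets, which serve as substitutes for $\{x\mid x\leq f(x)\}$ and $\{x\mid f(x)\leq x\}$. Unlike these, the substitutes have the property that their intersection with any box projects to an interval in each coordinate. Their common points yield fixed points, and we reach a common point by alternating between the two sets. The closest earlier idea we know of is due to Chen, Li and Yannakakis \cite{cly}, who maintain partial information about a monotone map on a finite grid so that it appears to have a unique fixed point.

The degrees $\TFP_n$ form a strict hierarchy that does not fit into the picture of \cite{kiharapauly}. Finite choice and convex choice are both reducible to sorting, whereas $\TFP_4$ is not. We also show that the main result is special to Tarski's hypothesis: for $n\geq 4$, reversing the direction in which a single coordinate depends on a single other one restores the full strength of Brouwer's theorem.

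\paragraph*{Structure of the paper} Figure \ref{figure:overview} collects the relations between the degrees that we obtain. Section \ref{sec:background} lists the background we need, and Section \ref{sec:principles} introduces $\TFP_n$ and an equivalent choice principle. Section \ref{sec:frames} contains the combinatorial construction, from which Section \ref{sec:main} derives the main theorem and its consequences. Strictness of the hierarchy is shown in Section \ref{sec:dimension}. In Section \ref{sec:sort} we prove $\TFP_4\nleqW\Sort^*$, and in Section \ref{sec:composition} we prove $\C_2\star\XC_1\nleqW\TFP_n$. Section \ref{sec:signs} treats the other patterns of monotonicity.

\section{Background on Weihrauch degrees}
\label{sec:background}
We follow the conventions of the survey \cite{handbook}. A problem is a multi-valued function between represented spaces. We have $f\leqW g$ if there are computable $H,K$ with the following property: whenever $p$ names an instance of $f$, then $H(p)$ names an instance of $g$, and $K(p,q)$ names a solution to the former for every name $q$ of a solution to the latter.

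We write $f\times g$ for the parallel product, $f^k$ for its powers and $f^*$ for the finite parallelization. The compositional product $f\star g$ describes one use of $g$ followed by one use of $f$, see \cite{brattkapauly}. Its $k$-th power is denoted by $g^{[k]}$. To prove $f\leqW g^{[k]}$ it suffices to give an algorithm for $f$ making $k$ consecutive calls to $g$, each computed from the input and the earlier answers.

Open sets are given by enumerations of basic open sets, and closed sets by their complements. Intersections of closed sets, and their projections along computably compact spaces, are computable. The problem $\C_k$ asks for an element of a non-empty closed subset of $\{0,\ldots,k-1\}$, and $\XC_n$ asks for an element of a non-empty closed convex subset of $\uint^n$. The problem $\BFT_n$ asks for a fixed point of a continuous self-map of $\uint^n$. The function $\Sort_k$ maps $p\in k^\N$ to $0^{c_0}1^{c_1}\ldots (j-1)^{c_{j-1}}j^\omega$, where $j$ is the least letter occurring infinitely often in $p$ and $c_i$ counts the occurrences of $i$. The degree $\Sort^*$ is that of the coproduct of all $\Sort_k$. Weak K\H{o}nig's lemma $\WKL$ is equivalent to closed choice on $\uint^n$, to closed choice on $\uint^\N$, and to solving countably many instances of $\C_2$. It has a computable instance without computable solutions.

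\begin{fact}
\label{fact:known}\hfill
\begin{enumerate}
\item $\XC_1$ is equivalent to $\BFT_1$ and to the intermediate value theorem, and $\C_k\leqW\XC_1$ for all $k$ \cite{brattkagherardi,blmp}.
\item $\XC_n\leqW\Sort_{n+1}$ \cite{kiharapauly}.
\item The restriction of $\BFT_2$ to maps with Lipschitz constant $2$ is equivalent to $\WKL$ \cite{blmp}.
\end{enumerate}
\end{fact}

A problem is \emph{non-uniformly computable} if every name of an instance computes some solution. This property is inherited downwards under $\leqW$ and is preserved by $\star$. It holds for $\XC_1$, since a non-empty closed interval either contains a rational or is a singleton.

We will also use two classical facts about Baire category. A function is \emph{$\mathbf{\Sigma}^0_2$-measurable} if preimages of open sets are $F_\sigma$. Pointwise limits of continuous functions are of this kind.

\begin{fact}
\label{fact:baire}\hfill
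\begin{enumerate}
\item A $\mathbf{\Sigma}^0_2$-measurable function from a Polish space to a separable metric space is continuous at comeager many points \cite[Theorem 24.14]{kechris}.
\item If $\alpha$ is a non-computable real, then $\{p\in\N^\N\mid \alpha\leq_{\mathrm T}p\}$ is meager.
\end{enumerate}
\end{fact}

\section{Monotone maps and arrow systems}
\label{sec:principles}
Products of linear orders carry the coordinatewise order, with coordinatewise maximum $\vee$ and minimum $\wedge$. We put $[a,b]=\{x\mid a\leq x\leq b\}$, and write $x\leq_i y$ if $x\leq y$ and $x_i=y_i$.

\begin{definition}
A map $f:\uint^n\to\uint^n$ is \emph{monotone} if $x\leq y$ implies $f(x)\leq f(y)$. It is \emph{cooperative} if, for each $i$, $x\leq_i y$ implies $f_i(x)\leq f_i(y)$. By $\TFP_n$ we denote the restriction of $\BFT_n$ to monotone maps. The corresponding problem for $\uint^\N$ is $\TFP_\omega$.
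\end{definition}

\begin{figure}[htbp]
\[
\begin{array}{c}
\XC_1\equivW\TFP_1\leW\TFP_2\leW\TFP_3\leW\cdots\leW\TFP_\omega\equivW\WKL\\[1.5ex]
\XC_1^n\leqW\TFP_n\leW\XC_1^{[n(n+1)]}\\[1.5ex]
\TFP_4\nleqW\Sort^*\qquad\quad \TFP_4\nleqW\XC_k\qquad\quad \C_2\star\XC_1\nleqW\TFP_n
\end{array}
\]
\caption{The position of Tarski's theorem in the Weihrauch lattice, for all $n,k\geq1$.}
\label{figure:overview}
\end{figure}

Only the signs of the numbers $f_i(x)-x_i$ will matter to us. The following notion records them.

\begin{definition}
An \emph{arrow system} consists of relatively open sets $U_1,D_1,\ldots,U_n,D_n\subseteq\uint^n$ such that for each $i$:
\begin{enumerate}
\item[(A1)] If $x\leq_i y$, then $x\in U_i$ implies $y\in U_i$, and $y\in D_i$ implies $x\in D_i$.
\item[(A2)] $U_i\cap D_i=\emptyset$.
\item[(A3)] Every $x\in U_i$ has $x_i<1$, and every $x\in D_i$ has $x_i>0$.
\end{enumerate}
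A \emph{rest point} is a point of $\uint^n$ lying in none of these sets. The problem $\Rest_n$ asks for a rest point of a given arrow system.
\end{definition}

Suppose that open sets $U_i,D_i$ satisfy (A3) and have no \emph{conflict}, meaning that there are no $x\in U_i$ and $y\in D_i$ with $x\leq_i y$. Closing $U_i$ upwards and $D_i$ downwards under $\leq_i$ is then a computable operation that yields an arrow system. We call this \emph{saturation}.

As names of arrow systems we use infinite lists of blanks and \emph{entries} $(V,i,\pm)$, where $V$ is a relatively open rational box. Such an entry puts the saturation of $V$ into $U_i$ (for $+$) or $D_i$ (for $-$). We ignore an entry if, together with the earlier entries that were not ignored, it would violate (A2) or (A3). This is decidable. Hence \emph{every} list names an arrow system, and inserting blanks does not change the system.

\begin{proposition}
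\label{prop:equivalent}
The following are Weihrauch equivalent:
\begin{enumerate}
\item $\TFP_n$,
\item the restriction of $\BFT_n$ to cooperative maps,
\item $\Rest_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Monotone maps are cooperative. A cooperative map $f$ gives the arrow system $U_i=\{x\mid f_i(x)>x_i\}$, $D_i=\{x\mid f_i(x)<x_i\}$, whose rest points are the fixed points of $f$.

Now let a name of an arrow system be given. Let $T_i$ be the set of positions of the entries for coordinate $i$ that are not ignored. For $t\in T_i$, let $W_t$ be the saturated box of that entry and $\sigma_t=\pm1$ its sign. Using the maximum metric, we put
\[f_i(x)=x_i+\sum_{t\in T_i}\sigma_t\,2^{-t-1}\operatorname{dist}(x,\uint^n\setminus W_t).\]
Each summand is non-decreasing in $x_j$ for $j\neq i$, and the sum is $1$-Lipschitz in $x_i$. So $f$ is monotone. By (A3) we have $f(0,\ldots,0)\geq(0,\ldots,0)$ and $f(1,\ldots,1)\leq(1,\ldots,1)$, so $f$ maps the cube to itself. By (A2), the summands at a given point never have opposite signs. Therefore the fixed points of $f$ are exactly the rest points.
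\end{proof}

\section{Building frames by pruning}
\label{sec:frames}
We fix an arrow system for this section. The reflection $x\mapsto(1,\ldots,1)-x$ exchanges the roles of $U_i$ and $D_i$. Our statements come in dual pairs under this symmetry, and we prove one of each pair.

\subsection{Frames in finite grids}
Let $G_s=\{0,\ldots,2^s-1\}^n$, and let $e_1,\ldots,e_n$ be the unit vectors. We view $w\in G_s$ as the closed \emph{cell} $[\underline{w},\overline{w}]\subseteq\uint^n$, where $\underline{w}=2^{-s}w$ and $\overline{w}=2^{-s}(w+e_1+\cdots+e_n)$. A \emph{staircase} from $v$ to $w$ is a sequence $v=u^0,\ldots,u^k=w$ in $G_s$, possibly with $k=0$, in which each $u^{l+1}-u^l$ is one of $e_1,\ldots,e_n$. Taking the join, or the meet, of every member of a staircase with a fixed point and deleting repetitions gives a staircase again.

\begin{definition}
A set $A\subseteq G_s$ is a \emph{lower frame} if it is non-empty, closed under $\vee$, and contains a staircase from the least element of $G_s$ to each of its members. A set $B\subseteq G_s$ is an \emph{upper frame} if it is non-empty, closed under $\wedge$, and contains a staircase from each of its members to the greatest element of $G_s$.
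\end{definition}

Lower frames are the multiset version of antimatroids, for which the next lemma is standard \cite{greedoids}.

\begin{lemma}
\label{lemma:staircase}
If $v\leq w$ belong to a lower or an upper frame, then that frame contains a staircase from $v$ to $w$.
\end{lemma}
\begin{proof}
In a lower frame, take a staircase from the least element to $w$, and join it with $v$.
\end{proof}

\begin{definition}
A lower frame $A$ and an upper frame $B$ in $G_s$ form a \emph{good pair} if the following hold for all $i$:
\begin{enumerate}
\item[(G1)] If $w\in A$ and $\overline{w}\in U_i$, then $w+e_i\in A$.
\item[(G2)] If $w\in B$ and $\underline{w}\in D_i$, then $w-e_i\in B$.
\item[(G3)] If $a\in A$, $b\in B$ and $a\leq b$, then $A\cap B\cap[a,b]\neq\emptyset$.
\end{enumerate}
\end{definition}

By (A3), $(G_0,G_0)$ is a good pair. Conditions (G1) and (G2) refer to the whole arrow system, including the part that has not been enumerated yet. We never have to test them, because the following two operations preserve them.

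\begin{lemma}[Refining]
\label{lemma:refine}
Let $h:G_{s+1}\to G_s$ be given by $h(w)_i=\lfloor w_i/2\rfloor$. If $(A,B)$ is a good pair in $G_s$, then $(h^{-1}A,h^{-1}B)$ is a good pair in $G_{s+1}$.
\end{lemma}
\begin{proof}
The map $h$ preserves $\vee$ and $\wedge$, so $h^{-1}A$ is closed under $\vee$. It also contains $0$. For the staircase condition, it suffices that each non-zero $w\in h^{-1}A$ has some $w-e_i\in h^{-1}A$. If some $w_i$ is odd, then $h(w-e_i)=h(w)$. Otherwise $h(w)\neq0$, so $h(w)-e_i\in A$ for some $i$, and $h(w-e_i)=h(w)-e_i$.

For (G1), let $w\in h^{-1}A$ with $\overline{w}\in U_i$. If $w_i$ is even, then $h(w+e_i)=h(w)\in A$. If $w_i$ is odd, then $\overline{w}\leq_i\overline{h(w)}$. So $\overline{h(w)}\in U_i$, and $h(w+e_i)=h(w)+e_i\in A$.

For (G3), let $a\in h^{-1}A$ and $b\in h^{-1}B$ with $a\leq b$. Choose $c\in G_{s+1}$ such that $h(c)\in A\cap B\cap[h(a),h(b)]$. Then $(c\vee a)\wedge b$ lies in $[a,b]$ and has the same image as $c$.
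\end{proof}

\begin{lemma}[Pruning]
\label{lemma:prune}
Let $(A,B)$ be a good pair, and let $z\in A\cap B$ have its cell contained in $U_i$. Put $\Omega=\{w\in G_s\mid z\leq_i w\}$. Let $B'$ be the set of those $w$ for which $B\setminus\Omega$ contains a staircase from $w$ to the greatest element of $G_s$. Then $(A,B')$ is a good pair, $B'\subseteq B$ and $z\notin B'$.

Dually, if the cell of $z$ is contained in $D_i$, then we can remove $z$ by shrinking $A$.
\end{lemma}
\begin{proof}
Clearly $B'\subseteq B$, and $z\notin B'$ because $z\in\Omega$. By (G1) we have $z+e_i\in A$. In particular $z_i<2^s-1$, so the greatest element of $G_s$ lies outside $\Omega$ and belongs to $B'$.

\medskip\noindent{\bf $B'$ is an upper frame.} A staircase witnessing $w\in B'$ lies entirely in $B'$, so only closure under $\wedge$ needs an argument. If $v\wedge w\in\Omega$, then $v,w\geq z$ and one of $v_i,w_i$ equals $z_i$, so $v\in\Omega$ or $w\in\Omega$. Hence $B\setminus\Omega$ is closed under $\wedge$. Given $v,w\in B'$, we take the meet of the witnessing staircase for $v$ with $w$. This is a staircase in $B\setminus\Omega$ from $v\wedge w$ to $w$, and we continue it with the witnessing staircase for $w$.

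\medskip\noindent{\bf Conditions (G1) and (G2).} The first is unaffected. For the second, let $w\in B'$ and $\underline{w}\in D_k$. We know $w-e_k\in B$, so it suffices to show $w-e_k\notin\Omega$. Suppose otherwise. If $k\neq i$, then $w\in\Omega$, which is false. If $k=i$, then $\underline{z+e_i}\leq_i\underline{w}$. The point $\underline{z+e_i}$ is a corner of the cell of $z$, and so lies in $U_i$. By (A1) we get $\underline{w}\in U_i\cap D_i$, contradicting (A2).

\medskip\noindent{\bf Condition (G3).} Let $a\in A$ and $b\in B'$ with $a\leq b$, and pick $c\in A\cap B\cap[a,b]$. We are done if $c\in B'$. Otherwise, the staircase in $B$ from $c$ to $b$ given by Lemma \ref{lemma:staircase} meets $\Omega$. Thus $z\leq b$. As $b\notin\Omega$, we even have $z+e_i\leq b$. Consequently $a'=a\vee(z+e_i)$ belongs to $A$ and satisfies $a'\leq b$. Applying (G3) for $(A,B)$ a second time yields $c'\in A\cap B\cap[a',b]$. Since $c'_i>z_i$, no staircase starting at $c'$ meets $\Omega$. Hence $c'\in B'$.
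\end{proof}

\subsection{Passing to the limit}
Let $\Lex$ be Cantor space with the lexicographic order. For $x\in\Lex^n$, let $x|s\in G_s$ be obtained by reading the first $s$ bits of each coordinate as a binary numeral. These truncations preserve $\vee$ and $\wedge$, and $x\leq y$ holds iff $x|s\leq y|s$ for all $s$. Let $\operatorname{val}(x)\in\uint^n$ be the point with binary expansions $x$. It lies in the cell of every $x|s$.

\begin{proposition}
\label{prop:frames}
From a name of an arrow system we can compute closed sets $\bA,\bB\subseteq\Lex^n$ with the following properties:
\begin{enumerate}
\item $\bA$ contains the least element and is closed under $\vee$, and $\bB$ contains the greatest element and is closed under $\wedge$.
\item If $a\in\bA$, $b\in\bB$ and $a\leq b$, then $\bA\cap\bB\cap[a,b]\neq\emptyset$.
\item Let $\mathbf X$ be $\bA$ or $\bB$, let $v\leq p\leq w$ with $v,w\in\mathbf X$, and let $\emptyset\neq J\subseteq\{1,\ldots,n\}$. Then some $x\in\mathbf X\cap[v,w]$ satisfies $x_j\leq p_j$ for all $j\in J$, with equality for at least one $j\in J$.
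\item If $x\in\bA\cap\bB$, then $\operatorname{val}(x)$ is a rest point.
\end{enumerate}
\end{proposition}
\begin{proof}
We compute good pairs $(A_s,B_s)$ in $G_s$, starting from $(G_0,G_0)$. To obtain $(A_{s+1},B_{s+1})$, we first refine $(A_s,B_s)$ by Lemma \ref{lemma:refine}. We then look for a common member of the two frames whose cell is contained in one of the saturated boxes contributed by the first $s$ positions of the name. As long as there is one, we remove it by Lemma \ref{lemma:prune}. This ends after finitely many steps. Put
\[\bA=\{x\mid\forall s\ \ x|s\in A_s\},\qquad\bB=\{x\mid\forall s\ \ x|s\in B_s\}.\]
Note that $x|(s+1)\in A_{s+1}$ implies $x|s\in A_s$, and likewise for the $B_s$.

Item (1) is immediate. For (2), consider the clopen sets $\{x\mid x|s\in A_s\cap B_s\cap[a|s,b|s]\}$. They decrease with $s$ and are non-empty by (G3), so they have a common point.

For (3), let $\mathbf X=\bA$; the argument for $\bB$ is identical. Let $E_s$ be the clopen set of all $x$ such that $x|s\in A_s\cap[v|s,w|s]$ and $(x|s)_j\leq(p|s)_j$ for all $j\in J$, with equality for some $j\in J$. To see that $E_s\neq\emptyset$, follow a staircase in $A_s$ from $v|s$ to $w|s$, and stop as soon as some coordinate $j\in J$ equals $(p|s)_j$. The $E_s$ decrease, so they have a common point $x$. Some $j\in J$ gives equality for infinitely many $s$, and then $x_j=p_j$.

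For (4), suppose that $\operatorname{val}(x)$ is not a rest point. Then it lies in one of the saturated boxes. This box is relatively open, so it contains the cell of $x|s$ for all large $s$. By construction, $x|s\notin A_s\cap B_s$ for all large $s$.
\end{proof}

\section{Tarski's theorem and convex choice}
\label{sec:main}
\subsection{The reduction}
\begin{theorem}
\label{theo:main}
$\TFP_n\leqW\XC_1^{[n(n+1)]}$.
\end{theorem}

The proof uses three lemmas. The first is the well-known passage from real intervals to convex trees.

\begin{lemma}
\label{lemma:lexinterval}
Choice for non-empty closed intervals of $\Lex$ is reducible to $\XC_1$.
\end{lemma}
\begin{proof}
Let $\iota:\Lex\to\uint$ be the order embedding onto the middle-thirds set. Given $I=[u,v]$, we use $\XC_1$ to obtain a real $r$ in the convex hull $[\iota(u),\iota(v)]$ of $\iota(I)$. We compute $x\in\Lex$ bit by bit. Let $[l,l+3d]$ be the triadic interval belonging to the bits chosen so far. We test $r<l+2d$ and $r>l+d$ in parallel, and append $0$ or $1$, respectively, according to which test succeeds first.

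If $x<u$, then at the first bit where they differ we have $r<l+2d\leq\iota(u)$, which is false. In the same way $x>v$ is impossible.
\end{proof}

In the next two lemmas, $\bA$ and $\bB$ are the sets from Proposition \ref{prop:frames}.

\begin{lemma}
\label{lemma:onesided}
Let $\mathbf X$ be $\bA$ or $\bB$. Let $Q\subseteq\Lex^n$ be a product of closed intervals that meets $\mathbf X$, given as a closed set. Suppose that the coordinates outside a set $J$ are constant on $Q$, with known values. Then we can find a point of $\mathbf X\cap Q$ using $|J|$ consecutive calls to $\XC_1$.
\end{lemma}
\begin{proof}
For $j\in J$ we can compute the projection of $\mathbf X\cap Q$ to the $j$-th coordinate as a closed set. It is an interval. Indeed, let $v,w\in\mathbf X\cap Q$ and $v_j\leq t\leq w_j$. Replacing $w$ by $v\vee w$ (for $\bA$) or $v$ by $v\wedge w$ (for $\bB$), we may assume $v\leq w$. Then Proposition \ref{prop:frames}(3) for the set $\{j\}$ provides $x\in\mathbf X\cap[v,w]\subseteq\mathbf X\cap Q$ with $x_j=t$.

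We choose $t$ in the projection by Lemma \ref{lemma:lexinterval}, and continue with $Q\cap\{x\mid x_j=t\}$ and $J\setminus\{j\}$.
\end{proof}

\begin{lemma}
\label{lemma:alternate}
Given $a\in\bA$ and $b\in\bB$ with $a\leq b$, we can find a point of $\bA\cap\bB\cap[a,b]$ using $n(n+1)$ consecutive calls to $\XC_1$.
\end{lemma}
\begin{proof}
We maintain a set $J$ such that $a_j=b_j$ for all $j\notin J$, beginning with $J=\{1,\ldots,n\}$. If $J=\emptyset$, then $a=b$ is the required point. Otherwise we carry out the following round.

The set $\bA\cap[a,b]$ is non-empty, compact and closed under $\vee$, so it has a greatest element $m$. We cannot compute $m$. However, we can compute the box $[a,m]$ as a closed set, since
\[[a,m]=\{x\mid\exists y\in\bA\ \ a\leq x\leq y\leq b\}.\]
\begin{enumerate}
\item By Proposition \ref{prop:frames}(2) there is a point in $\bA\cap\bB\cap[a,b]$, and it lies below $m$. So we can find $b'\in\bB\cap[a,m]$ with $|J|$ calls, by Lemma \ref{lemma:onesided}.
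\item For $j\in J$ let $Q_j=\{x\in[a,b']\mid x_j=b'_j\}$. We apply Proposition \ref{prop:frames}(3) to $\bA$, the points $a\leq b'\leq m$ and the set $J$. As the coordinates outside $J$ are constant on $[a,b]$, this shows that $\bA$ meets $Q_j$ for some $j\in J$. Emptiness of $\bA\cap Q_j$ is semidecidable. Hence we can select such a $j$ with one call, by Fact \ref{fact:known}(1).
\item We find $a'\in\bA\cap Q_j$ with $|J|-1$ calls, by Lemma \ref{lemma:onesided}.
\end{enumerate}
Now $a\leq a'\leq b'\leq b$ and $a'_j=b'_j$, and we continue with $a'$, $b'$ and $J\setminus\{j\}$. The round has used $2|J|$ calls, so the total is $\sum_{k=1}^n2k=n(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition \ref{prop:equivalent} it suffices to solve $\Rest_n$. We compute $\bA$ and $\bB$, and apply Lemma \ref{lemma:alternate} to the least and the greatest element of $\Lex^n$. For the resulting point $x$, Proposition \ref{prop:frames}(4) shows that $\operatorname{val}(x)$ is a rest point.
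\end{proof}

\subsection{Computable fixed points}
Since $\XC_1^{[k]}$ is non-uniformly computable, Theorem \ref{theo:main} and Proposition \ref{prop:equivalent} give:

\begin{corollary}
\label{corr:computable}
Every computable monotone, or merely cooperative, self-map of $\uint^n$ has a computable fixed point. Every computable arrow system has a computable rest point. Both statements hold relative to any oracle.
\end{corollary}

Orevkov's counterexample belongs to Markov's constructive analysis. There, a map is defined on the computable points only, and is given by an algorithm acting on their indices. The computable points of the cube do not form a complete lattice, but Tarski's conclusion still holds for them.

\begin{corollary}
Every monotone Markov computable self-map $f$ of the set of computable points of $\uint^n$ has a fixed point.
\end{corollary}
\begin{proof}
By Ceitin's theorem \cite{ceitin}, $f$ is effectively continuous on the computable points. So there are c.e.~open sets $U_i$ and $D_i$ whose computable members are exactly those with $f_i(x)>x_i$ and $f_i(x)<x_i$, respectively. A conflict, or a violation of (A3), would persist after rounding all coordinates down to multiples of $2^{-s}$ for large $s$. But rational points cannot exhibit either. We can thus saturate these sets and apply Corollary \ref{corr:computable}.
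\end{proof}

For a second application, consider a game with $n$ players, strategy sets $\uint$ and payoff functions $u_i$. It is \emph{supermodular} if $u_i(t',x_{-i})-u_i(t,x_{-i})$ is non-decreasing in $x_{-i}$ whenever $t<t'$.

\begin{corollary}
A supermodular game on $\uint^n$ with computable payoff functions, each quasi-concave in the player's own strategy, has a computable pure Nash equilibrium.
\end{corollary}
\begin{proof}
Let $U_i$ (respectively $D_i$) consist of the profiles at which player $i$ gains strictly by moving to some larger (respectively smaller) strategy. These sets are c.e.~open and satisfy (A3). Supermodularity gives (A1), and quasi-concavity gives (A2). The rest points are the equilibria.
\end{proof}

Our construction relies on the lattice operations. It does not apply to the order defined by an arbitrary cone.

\begin{question}
Order $\mathbb R^n$ by a computable closed convex cone that is pointed and has non-empty interior. Does every computable monotone self-map of an order interval with computable endpoints have a computable fixed point?
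\end{question}

\section{Separating dimensions via the recursion theorem}
\label{sec:dimension}
\begin{proposition}
\label{prop:products}
We have $\TFP_1\equivW\XC_1$ and $\TFP_m\times\TFP_n\leqW\TFP_{m+n}$. Moreover, $\TFP_\omega\equivW\WKL$.
\end{proposition}
\begin{proof}
An interval $[l,r]$ is the set of rest points of the system $U_1=[0,l)$, $D_1=(r,1]$. Conversely, $\TFP_1$ is a restriction of $\BFT_1$. A product of monotone maps is monotone, and its fixed points are the tuples of fixed points. This proves the second claim. It also shows that $\TFP_\omega$ solves countably many instances of $\C_2$. Finally, $\TFP_\omega$ reduces to closed choice on $\uint^\N$.
\end{proof}

In particular, Corollary \ref{corr:computable} fails for the Hilbert cube. In finite dimensions, the corollary itself forces the hierarchy to be strict. The argument is a form of the squashing theorem of Dorais, Dzhafarov, Hirst, Mileti and Shafer \cite{squashing}. As in \cite{kiharapauly}, we apply Kleene's recursion theorem to a total representation that allows delays.

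\begin{theorem}
$\C_2\times\TFP_n\nleqW\TFP_n$. Consequently, $\TFP_n\leW\TFP_{n+1}$.
\end{theorem}
\begin{proof}
Suppose that $H,K$ witness $\C_2\times\Rest_n\leqW\Rest_n$. Fix a computable sequence $(c_k)_{k\in\N}$ of names of instances of $\C_2$ that has no computable sequence of solutions.

For an index $e$, let $N(e,k)$ be the list that outputs the values $\varphi_e(k,0),\varphi_e(k,1),\ldots$ in order, and outputs blanks while waiting for them. This is always a name of an arrow system, and it is computable uniformly in $e,k$. By the recursion theorem there is an $e$ such that
\[\varphi_e(k,\cdot)=H\langle c_k,N(e,k+1)\rangle\quad\text{for all }k.\]
The right-hand side is total, and so it names the same system as $N(e,k)$.

Given a name of a rest point for $N(e,k)$, the functional $K$ therefore computes a solution to $c_k$ and a name of a rest point for $N(e,k+1)$. By Corollary \ref{corr:computable} we can start with a computable rest point for $N(e,0)$. Iterating, we compute solutions to all $c_k$, a contradiction.

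The second claim follows, because $\TFP_n\leqW\C_2\times\TFP_n\leqW\TFP_{n+1}$ by Proposition \ref{prop:products}.
\end{proof}

\section{Tarski's theorem and sorting}
\label{sec:sort}
By Fact \ref{fact:known}(2), $\Sort^*$ is an upper bound for convex choice in all dimensions. It is not an upper bound for Tarski's theorem.

\begin{theorem}
\label{theo:sort}
$\TFP_4\nleqW\Sort^*$. In particular, $\TFP_4\nleqW\XC_k$ for all $k$.
\end{theorem}
\begin{proof}
The function $\Sort^*$ is $\mathbf{\Sigma}^0_2$-measurable, and all its values are computable. Hence every problem reducible to it has a $\mathbf{\Sigma}^0_2$-measurable realizer $F$ with $F(p)\leq_{\mathrm T}p$ for all $p$. We assume that $\Rest_4$ has such a realizer $F$, and derive a contradiction.

\medskip\noindent{\bf Notation.} Let $(\alpha_t)$ be a computable increasing sequence of positive rationals with a non-computable limit $\alpha<\frac12$. Let $P$ be a non-empty co-c.e.~closed subset of $\{(u,1-u)\mid\frac14\leq u\leq\frac34\}$ without computable points. Write $P=\bigcap_tP_t$, where $[\frac14,\frac34]^2=P_0\supseteq P_1\supseteq\cdots$ is a computable sequence of finite unions of closed rational squares of positive size. For such a square $Q$, let $P^Q$ and $P_t^Q$ be the images of $P$ and $P_t$ under the scaling and translation that takes $\uint^2$ onto $Q$. Let $Q^\circ$ be the open square. By $\up S$ and $\down S$ we denote the upward and the downward closure of $S\subseteq\uint^2$. Since $P^Q$ is an antichain, compactness gives
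\begin{equation}
\label{eq:antichain}
\bigcap_t\left(\up P_t^Q\cap\down P_t^Q\right)=\up P^Q\cap\down P^Q=P^Q.
\end{equation}

\medskip\noindent{\bf A family of instances.} Give $R=\mathbb Q\cap(0,\frac12)$ the discrete topology, so that $R^\N$ is a computable copy of Baire space. From $r\in R^\N$ we compute an arrow system. Put $\rho_t=\max\{r_t,\alpha_t\}$ and $Q_0=\uint^2$. If $\rho_{t+1}=\rho_t$, let $Q_{t+1}=Q_t$. Otherwise, let $Q_{t+1}$ be the first of the squares making up $P_t^{Q_t}$. Thus
\begin{equation}
\label{eq:nested}
t<t'\text{ and }\rho_t\neq\rho_{t'}\quad\text{imply}\quad Q_{t'}\subseteq P_t^{Q_t}.
\end{equation}
We write points of $\uint^4$ as $(x,y,z)$ with $x\in\uint^2$. At stage $t$ we enumerate the following points:
\begin{enumerate}
\item For $k=1,2$, let $[l_k,u_k]$ be the $k$-th side of the square $P_0^{Q_t}$. The points with $x_k<l_k$ go into $U_k$, and those with $x_k>u_k$ go into $D_k$.
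\item The points with $x\in Q_t^\circ$ and $y<\alpha_t$ go into $U_3$. Those with $x\in Q_t^\circ\setminus\up P_t^{Q_t}$ and $y>\rho_t$ go into $D_3$.
\item The points with $x\in Q_t^\circ$ and $1-z<\alpha_t$ go into $D_4$. Those with $x\in Q_t^\circ\setminus\down P_t^{Q_t}$ and $1-z>\rho_t$ go into $U_4$.
\end{enumerate}
Condition (A3) holds. The squares $P_0^{Q_t}$ are nested, so there is no conflict in the first two coordinates. Suppose that $(x',y,z')$ enters $U_3$ at stage $t'$, that $(x,y,z)$ enters $D_3$ at stage $t$, and that $x'\leq x$. Then
\[\alpha_t\leq\rho_t<y<\alpha_{t'}\leq\rho_{t'}.\]
So \eqref{eq:nested} applies and gives $x'\in P_t^{Q_t}$, which contradicts $x\notin\up P_t^{Q_t}$. The fourth coordinate is symmetric. Saturation therefore yields an arrow system.

\medskip\noindent{\bf The contradiction.} Let $(x,y,z)$ be the rest point that $F$ returns for the system computed from $r$, and put $g(r)=\min\{y,1-z\}$. The function $g$ is $\mathbf{\Sigma}^0_2$-measurable, and $r$ computes $g(r)$. By item (1) we have $x\in P_0^{Q_t}\subseteq Q_t^\circ$ for all $t$. Items (2) and (3) then show $g(r)\geq\alpha$.

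Suppose that $r$ is eventually constant with a value $q>\alpha$. Then eventually $\rho_t=q$, and $Q_t$ is a fixed square $Q$. If $g(r)>q$, then items (2) and (3) together with \eqref{eq:antichain} give $x\in P^Q$. This is impossible, as $r$ and hence $x$ are computable. So $g(r)\leq q$.

For every $q\in R$ with $q>\alpha$, these sequences are dense in $R^\N$. Hence $g(r)=\alpha$ at every point of continuity of $g$. By Fact \ref{fact:baire}(1), comeager many $r$ compute $\alpha$. This contradicts Fact \ref{fact:baire}(2).
\end{proof}

\section{Tarski's theorem and compositions}
\label{sec:composition}
Kihara and Pauly \cite{kiharapauly} showed that $\XC_1\star\XC_1$ is not reducible to convex choice in any dimension. We prove the same for Tarski's theorem, so the reduction in Theorem \ref{theo:main} is strict. The reason is that computable rest points can always be found near one distinguished point.

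\begin{lemma}
\label{lemma:corner}
For a computable name of an arrow system, let $m$ be the greatest element of $\bA$. Then every neighbourhood of $m$ contains a computable point of $\bA\cap\bB$.
\end{lemma}
\begin{proof}
Fix $s$, and let $Q$ be the box $\{x\mid x|s=m|s\}$. Answering the calls in Lemma \ref{lemma:onesided} by computable points gives a computable $a\in\bA\cap Q$. In the same way, Lemma \ref{lemma:alternate} for $a$ and the greatest element of $\Lex^n$ gives a computable $x\in\bA\cap\bB$ with $a\leq x$. As $x\leq m$, we have $x\in Q$.
\end{proof}

\begin{theorem}
\label{theo:composition}
$\C_2\star\XC_1\nleqW\TFP_n$ for all $n$.
\end{theorem}
\begin{proof}
We use the one-dimensional version of the notation from the preceding proof. Thus $P\subseteq[\frac14,\frac34]$ is non-empty, co-c.e.~closed and without computable points, and the $P_t$ are finite unions of non-degenerate rational intervals, with $P_0=[\frac14,\frac34]$.

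For $r\in\{0,1\}^\N$ put $I_0=\uint$. Let $I_{t+1}=I_t$ if $r_{t+1}=r_t$, and otherwise let $I_{t+1}$ be the first interval of $P_t^{I_t}$. For $c\in\{0,1\}$ define the open set
\[W_c=\bigcup\left\{I_t^\circ\setminus P_t^{I_t}\;\middle|\;r_t=c\right\}.\]
If $t<t'$ and $r_t\neq r_{t'}$, then $I_{t'}\subseteq P_t^{I_t}$. So $W_0$ and $W_1$ are disjoint. Let $Z$ be the problem of finding, given $r$, a pair $(u,c)$ with $u\in\bigcap_tP_0^{I_t}$ and $u\notin W_{1-c}$. Choosing first $u$ and then $c$ shows $Z\leqW\C_2\star\XC_1$.

If $r$ is eventually constant with value $c$, then every computable $u\in\bigcap_tP_0^{I_t}$ lies in $W_c$. Hence every computable solution to $Z(r)$ has second component $c$.

Suppose that $H,K$ witness $Z\leqW\Rest_n$. Let $\bA^r,\bB^r$ be the sets computed from $H(r)$, and let $m(r)$ be the greatest element of $\bA^r$. Proposition \ref{prop:frames}(2), applied to $m(r)$ and the greatest element of $\Lex^n$, shows $m(r)\in\bA^r\cap\bB^r$. The point $m(r)$ is the limit of the greatest elements of the clopen sets $\{x\mid x|s\in A_s\}$, which depend continuously on $r$. So $m$ is $\mathbf{\Sigma}^0_2$-measurable.

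Every $x\in\bA^r\cap\bB^r$ computes a name of the rest point $\operatorname{val}(x)$, and through $K$ a solution to $Z(r)$. The second component $\gamma(r,x)$ of this solution is continuous in $(r,x)$. Thus $r\mapsto\gamma(r,m(r))$ is $\mathbf{\Sigma}^0_2$-measurable. If $r$ is eventually constant with value $c$, then $\gamma(r,x)=c$ for all computable $x\in\bA^r\cap\bB^r$, and so $\gamma(r,m(r))=c$ by Lemma \ref{lemma:corner}. The function therefore takes both values densely often, contradicting Fact \ref{fact:baire}(1).
\end{proof}

\section{Increasing versus decreasing}
\label{sec:signs}
We finally ask which other monotonicity assumptions could replace Tarski's in Corollary \ref{corr:computable}.

\begin{definition}
A \emph{pattern} of dimension $n$ is a family $S=(s_{ij})_{i\neq j}$ with $s_{ij}\in\{+1,-1,*\}$. Let $\BFT_S$ be the restriction of $\BFT_n$ to those maps for which $f_i$ is non-decreasing in $x_j$ if $s_{ij}=+1$, and non-increasing in $x_j$ if $s_{ij}=-1$. The symbol $*$ imposes no condition. We call $S$ \emph{balanced} if there are $\varepsilon_1,\ldots,\varepsilon_n\in\{+1,-1\}$ with $s_{ij}=\varepsilon_i\varepsilon_j$ for all $i\neq j$.
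\end{definition}

\begin{theorem}
\label{theo:dichotomy}
Let $S$ be a pattern of dimension $n\geq4$.
\begin{enumerate}
\item If $S$ is balanced, then $\BFT_S\equivW\TFP_n$, and every computable instance has a computable fixed point.
\item Otherwise $\BFT_S\equivW\WKL$, and some computable instance has no computable fixed point.
\end{enumerate}
\end{theorem}
\begin{proof}
Conjugating by the reflection of the $i$-th coordinate reverses all signs $s_{ij}$ and $s_{ji}$. If $S$ is balanced, then reflecting the coordinates with $\varepsilon_i=-1$ turns the instances of $\BFT_S$ into the cooperative maps. Proposition \ref{prop:equivalent} and Corollary \ref{corr:computable} give (1).

For (2) we need only prove $\WKL\leqW\BFT_S$. If $*$ occurs, we replace all its occurrences by signs in such a way that $s_{ij}\neq s_{ji}$ for some pair. This only shrinks the set of instances, so we may assume that $*$ does not occur.

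By Fact \ref{fact:known}(3), it suffices to find a fixed point of a given map $F:[-1,1]^2\to[-1,1]^2$ whose components are $2$-Lipschitz in each variable. We may use any non-degenerate rational box in place of the cube. Coordinates that are not mentioned are mapped to constants and influence no others. We write $[\,t\,]_r$ for the point of $[-r,r]$ nearest to $t$.

\medskip\noindent{\bf Case 1:} $s_{ij}=s_{ji}$ for all $i\neq j$.

Some three indices satisfy $s_{ij}s_{jk}s_{ki}=-1$, for otherwise $\varepsilon_1=1$ and $\varepsilon_i=s_{1i}$ would show $S$ to be balanced. After renumbering and at most one reflection, all signs among the coordinates $1,2,3$ are negative. We adapt Smale's embedding of arbitrary dynamics into competitive systems \cite{smale}. On $[-1,1]^2\times[-2,2]$ put
\[f_i(x)=\big[F_i(x_1,x_2)-2(x_1+x_2+x_3)\big]_1\quad(i=1,2),\qquad f_3(x)=-x_1-x_2.\]
Every component is non-increasing in every variable. A fixed point satisfies $x_1+x_2+x_3=0$, and hence $(x_1,x_2)=F(x_1,x_2)$.

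\medskip\noindent{\bf Case 2:} $s_{ij}\neq s_{ji}$ for some pair, say $s_{34}=-1$ and $s_{43}=+1$.

Put $a=\frac12s_{12}s_{14}s_{42}$ and $d=\frac12s_{21}s_{23}s_{31}$. On $[-1,1]^2\times[-3,3]^2$ consider the linear forms
\begin{align*}
g_3&=ax_3-x_4+s_{31}x_1, & \lambda&=dg_3+g_4=(1+ad)x_3+ds_{31}x_1+s_{42}x_2,\\
g_4&=x_3+dx_4+s_{42}x_2, & \mu&=ag_4-g_3=(1+ad)x_4-s_{31}x_1+as_{42}x_2,
\end{align*}
and the map with components
\[f_1=[F_1+4s_{14}\mu]_1,\quad f_2=[F_2+4s_{23}\lambda]_1,\quad f_3=[x_3+g_3]_3,\quad f_4=[x_4+g_4]_3.\]
The coefficient of $x_2$ in $4s_{14}\mu$ is $2s_{12}$, and that of $x_1$ in $4s_{23}\lambda$ is $2s_{21}$. Together with the Lipschitz bound and $1+ad>0$, this shows that $f$ has the pattern $S$.

At a fixed point and for $k=3,4$, $g_k>0$ implies $x_k=3$, and $g_k<0$ implies $x_k=-3$. As $|ax_3+s_{31}x_1|\leq\frac52$ and $|dx_4+s_{42}x_2|\leq\frac52$, we obtain
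\[x_3=3\ \Rightarrow\ x_4=3\ \Rightarrow\ x_3=-3\ \Rightarrow\ x_4=-3\ \Rightarrow\ x_3=3.\]
So none of these equations holds, and $g_3=g_4=0$. Then $\lambda=\mu=0$, and $(x_1,x_2)$ is a fixed point of $F$.
\end{proof}

The theorem leaves some patterns of dimensions two and three unclassified. Case 1 uses only three coordinates, however, and yields the following counterpart to Corollary \ref{corr:computable}.

\begin{corollary}
There is a computable order-reversing self-map of $\uint^3$ without a computable fixed point.
\end{corollary}

\end{document}
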